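\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\w{\mathcal W}
\def\G{\mathcal G}
\def\Id{\mathrm{Id}}
\def\dist{\mathrm{dist}}
\def\e{\varepsilon}

\begin{document}

\title[Derivative cocycle rigidity for hyperbolic automorphisms]
{A short proof of derivative cocycle rigidity\\ for hyperbolic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Sadovskaya proved that a topological conjugacy between a diffeomorphism $f$ of $\T^d$ and a weakly irreducible hyperbolic automorphism $L$ is smooth when the cocycle $Df$ is conjugate to $L$. We give a short proof that uses only textbook hyperbolic theory. We integrate the conjugacy of the cocycles along paths and show that the integral is a linear function of the increment of the topological conjugacy.

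We also prove the $C^\infty$ part of the theorem directly, without exponential mixing or Diophantine estimates.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
Let $L\in GL(d,\Z)$ be a hyperbolic automorphism of $\T^d$, let $f$ be a diffeomorphism of $\T^d$, and let $h$ be a homeomorphism such that
\begin{equation}\label{h}
h\circ f=L\circ h .
\end{equation}
Conditions for smoothness of $h$ have been sought mostly in terms of periodic data \cite{L92,GG,G08,GKS11,S15,DG24}. For irreducible $L$ and $C^2$ Anosov $f$, Wang \cite{W26} recently showed that conjugate periodic data make $h$ a $C^{1+\text{H\"older}}$ diffeomorphism. When $L$ has Jordan blocks, periodic data do not suffice \cite{D}.

A stronger necessary condition comes from the whole derivative cocycle. A {\em conjugacy between $Df$ and $L$} is a map $C:\T^d\to GL(d,\R)$ such that
\begin{equation}\label{C}
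C(fx)\,Df(x)=L\,C(x).
\end{equation}
If $h$ is a $C^1$ diffeomorphism, then $Dh$ is such a map. De la Llave's product examples \cite{L92} show that existence of a continuous $C$ does not always force $h$ to be $C^1$. It does under the assumption below.

\subsection{Smooth conjugacy from the derivative cocycle}
Let
$$\rho_1<\dots<\rho_m<1<\rho_{m+1}<\dots<\rho_\ell$$
be the moduli of the eigenvalues of $L$, and let $\R^d=E^1\oplus\dots\oplus E^\ell$ be the corresponding splitting into sums of generalized eigenspaces. We call a subspace {\em dense} if its image in $\T^d$ is dense.

\begin{definition}[\cite{KSW23,KS25}]
The automorphism $L$ is {\em weakly irreducible} if every $E^i$ is dense.
\end{definition}

This class contains all irreducible automorphisms and allows Jordan blocks. Our aim is a new proof of the main rigidity theorem of Kalinin and Sadovskaya.

\begin{theorem}[{\cite[Theorem 1.9]{KS26}}]\label{main}
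Let $L$ be a weakly irreducible hyperbolic automorphism, let $f$ be a $C^{1+\text{H\"older}}$ diffeomorphism of $\T^d$, and let $h$ be a homeomorphism satisfying \eqref{h}. Suppose that \eqref{C} has a solution $C$ and that either
\begin{itemize}
\item[{\bf (i)}] $C$ is continuous, or
\item[{\bf (ii)}] $f$ is sufficiently $C^1$ close to $L$, the map $C$ is measurable, and \eqref{C} holds almost everywhere for an ergodic invariant measure $\mu$ with full support and local product structure.
\end{itemize}
Then $h$ is a $C^{1+\text{H\"older}}$ diffeomorphism. If $f$ is $C^\infty$, then so is $h$.
\end{theorem}

In (ii), a measure invariant under $L$ is carried to one invariant under $f$ by $h^{-1}$. The required closeness depends on $L$ and the H\"older exponent of $Df$, as it does in the fiber bunching argument of \cite{KS26}. Our proof also shows that $C=A\cdot Dh$ for a constant matrix $A$ commuting with $L$. The periodic data results of \cite[Corollary 1.10]{KS26} follow by combining Theorem \ref{main} with the cocycle theorems of that paper, which we do not reprove.

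For the last assertion of Theorem \ref{main}, the original proof quotes the following result of Kalinin, Sadovskaya, and Wang. We give a short proof of it as well.

\begin{theorem}[{\cite[Theorem 1.1]{KSW25}}]\label{boot}
Let $L$ be a hyperbolic automorphism for which $E^1$ and $E^\ell$ are dense. If $f$ is $C^\infty$ and $h$ is a $C^1$ diffeomorphism satisfying \eqref{h}, then $h$ is $C^\infty$.
\end{theorem}

The proof in \cite{KS26} works with one intermediate foliation at a time. It uses integrability of the weak subbundles \cite{DG24}, a rigidity theorem for strong foliations \cite{KS25}, non-stationary linearization, differentiability of holonomies, Lie groups of isometries, and Journ\'e's lemma. The proof in \cite{KSW25} uses distributions, exponential mixing, and Diophantine estimates. We need none of these results. We view $C$ as a one-form, and the integrals of its components define additive cocycles over translations. A short scaling argument, Lemma \ref{const}, shows that these cocycles are constant. This gives the derivative of $h$ and the next strong foliation at the same time. For Theorem \ref{boot} we prove an a priori bound for the translations conjugated by $h$, and then average them.

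Several ideas come from earlier work. The induction from slow to fast directions, with density of leaves used at each step, goes back to \cite{GG,G08,GKS11}. The limit in \eqref{approx} is a component of the usual formula for non-stationary linearization \cite{GK}. Limits of conjugated translations along a dense foliation appear in \cite{GKS11,KS25,KS26}, and differentiation of $h$ along integral curves appears in \cite{W26}. Inequality \eqref{LY} is of Lasota--Yorke type, and recovering a conjugacy by averaging is Bochner's device. Proposition \ref{holder} is known \cite{S15,KSW23,KS26}; we include the holonomy argument, which is brief because one cocycle is constant.

Section \ref{prelim} fixes notation and lists the standard facts we use. Section \ref{C1} proves that $h$ is $C^{1+\text{H\"older}}$. Section \ref{Cinf} proves Theorem \ref{boot} and so completes the proof of Theorem \ref{main}.

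\section{Hyperbolic systems on the torus}\label{prelim}

We write $\pi_i$ for the projection to $E^i$ along the splitting, $L_i=L|E^i$, and $E^s$, $E^u$ for the stable and unstable subspaces of $L$. The letter $K$ denotes constants that may change from line to line. The Jordan form gives
\begin{equation}\label{poly}
\|L_i^{\pm n}\|\le Kn^d\rho_i^{\pm n},\qquad n\ge1 .
\end{equation}
In both cases of Theorem \ref{main} the map $f$ is Anosov. We use three standard facts.

\vskip.1cm
\noindent{\bf Invariant manifolds} \cite[Chapter 6]{KH}. The local unstable manifolds of $f$ are graphs over balls of a fixed radius in the unstable spaces $\E^u_x$. They are $C^1$, and if $f$ is $C^\infty$ their derivatives of each order are bounded uniformly in $x$. The same holds for stable manifolds. For nearby $x$ and $y$, the intersection $\w^s_{loc}(x)\cap\w^u_{loc}(y)$ is a single point $[x,y]$, at distance at most $K\dist(x,y)$ from both. A measure has {\em local product structure} if in the coordinates given by $[\cdot,\cdot]$ it is locally equivalent to a product measure.

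\vskip.1cm
\noindent{\bf Conjugacies} \cite[Section 19.1]{KH}. A topological conjugacy between Anosov diffeomorphisms is H\"older continuous, and so is its inverse.

\vskip.1cm
\noindent{\bf Splittings} \cite[Chapters 2 and 3]{P}. A continuous invariant splitting whose growth rates lie in disjoint intervals persists, with nearby rates, under $C^1$ small perturbations. If $Df$ is H\"older, then so is the splitting. Its exponent depends only on the exponent of $Df$, the gaps between the rates, and a bound for $\|Df^{\pm1}\|$.

\vskip.1cm
From Section \ref{argument} on, we work on $\R^d$ with lifts of $f$ and $h$ that satisfy \eqref{h}, and we set $g=h^{-1}$. Then $g-M$ is $\Z^d$-periodic for some $M\in GL(d,\Z)$, and
\begin{equation}\label{coarse}
|h(x)-h(y)|\le K(1+|x-y|).
\end{equation}
Since $h$ and $g$ are uniformly continuous, the unstable leaves of $f$ are the sets $g(p+E^u)$, and they are embedded in $\R^d$.

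\section{Proof of $C^{1+\text{H\"older}}$ regularity}\label{C1}

\subsection{Regularity of $C$}
This step does not use irreducibility.

\begin{proposition}\label{holder}
In case {\rm (i)}, $C$ is H\"older continuous. In case {\rm (ii)}, it agrees almost everywhere with a H\"older continuous solution of \eqref{C}.
\end{proposition}

\begin{proof}
In case (i), let $\mu$ be the image of Lebesgue measure under $h^{-1}$. It has the properties listed in (ii). In both cases there is an invariant splitting $\E^1\oplus\dots\oplus\E^\ell$ with
$$\|Df^n|\E^i\|\le K\rho_i^ne^{\e|n|},\qquad n\in\Z .$$
In (i) we take $\E^i=C^{-1}E^i$, and $\e>0$ is arbitrary. In (ii) we take the continuation of the splitting for $L$, and $\e$ is small when $f$ is close to $L$. The splitting and $Df$ are $\beta$-H\"older, and stable leaves contract at a rate $\nu<1$, where $\beta$ and $\nu$ can be fixed before $\e$. So we may assume that $\theta=e^{2\e}\nu^\beta<1$, and likewise for $f^{-1}$.

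Choose a compact set $S$ with $\mu(S)>1/2$ on which $C$ is continuous. Let $G$ be the full measure set of points whose orbits satisfy \eqref{C} and visit $S$ with frequency $\mu(S)$ in both time directions. For $x\in G$ and $\xi\in\E^i_x$, the vectors $L^nC(x)\xi=C(f^nx)Df^n\xi$ are $O(\rho_i^ne^{\e|n|})$ at the visits to $S$. Hence $C(x)\E^i_x=E^i$ if $\e$ is small.

Fix $i$ and a $\beta$-H\"older family of isomorphisms $P_x:\E^i_x\to E^i$. In (ii) we can use $\pi_i$, and in (i) we can use $\pi_i\tilde C(x)$, where $\tilde C$ is a smooth approximation of $C$. Put
$$B^n_x=P_{f^nx}\,Df^n(x)\,P_x^{-1},\qquad c(x)=C(x)P_x^{-1}.$$
Then $B^n_x=c(f^nx)^{-1}L_i^n\,c(x)$ for $x\in G$.

Let $x,y\in G$ lie on one local stable leaf, and let $H_n=(B^n_y)^{-1}B^n_x$. Since
$$H_{n+1}-H_n=(B^{n+1}_y)^{-1}\big(B^1_{f^nx}-B^1_{f^ny}\big)B^n_x ,$$
the sequence $H_n$ has a limit $H$, and $\|H-H_n\|\le K\theta^n\dist(x,y)^\beta$ for $n\ge0$. For $Z=c(y)Hc(x)^{-1}-\Id$ we obtain
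$$L_i^nZL_i^{-n}=c(f^ny)\,c(f^nx)^{-1}-\Id+O(n^{2d}\theta^n).$$
The right side tends to $0$ along the infinitely many times when both orbits are in $S$. All eigenvalues of the linear map $Q:Z\mapsto L_iZL_i^{-1}$ have modulus $1$. If $Z\ne0$, then some complex polynomial in $Q$ sends $Z$ to an eigenvector, and so $\inf_n\|Q^nZ\|>0$. Therefore $Z=0$. As $H_0=\Id$, this gives
\begin{equation}\label{cc}
\|c(y)^{-1}c(x)-\Id\|\le K\dist(x,y)^\beta .
\end{equation}

The same holds on local unstable leaves. In a small product neighborhood, $[x,y]\in G$ for $\mu\times\mu$ almost every pair, so \eqref{cc} holds for almost every pair. Fixing one typical point shows that $c$ and $c^{-1}$ are essentially bounded there. Thus $\|c(x)-c(y)\|\le K\dist(x,y)^\beta$ for almost every pair. Since $\mu$ has full support, $c$ agrees almost everywhere with a H\"older map to $GL(E^i)$, and \eqref{C} extends to all points by continuity.
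\end{proof}

\subsection{The main argument}\label{argument}
From now on $C$ is $\beta$-H\"older, $0<\beta<1$. For $k>m$ we set
$$V^k=E^k\oplus\dots\oplus E^\ell,\qquad V^{\ell+1}=0,\qquad \omega_k(x)=\pi_kC(x).$$
We regard $\omega_k$ as an $E^k$-valued one-form on $\R^d$. Equation \eqref{C} says that $f^*\omega_k=L_k\,\omega_k$.

A {\em $k$-path} is a piecewise $C^1$ path $\gamma$ with $C(\gamma)\gamma'\in V^k$. We denote its length by $|\gamma|$. By \eqref{C} and \eqref{poly}, the iterates of a $k$-path are $k$-paths, and
\begin{equation}\label{shrink}
|f^{-n}\gamma|\le Kn^d\rho_k^{-n}|\gamma|,\qquad n\ge 1.
\end{equation}
We argue by induction on the following statement.

\vskip.15cm
\noindent $(S_k)$\; {\em Each set $g(p+V^k)$ is a $C^1$ submanifold of $\R^d$ with tangent spaces $C(x)^{-1}V^k$, and each $k$-path lies in one of these sets.}
\vskip.15cm

Statement $(S_{m+1})$ holds: the sets are the unstable leaves, and by \eqref{shrink} an $(m+1)$-path lies in one of them.

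\begin{proposition}\label{step}
Suppose that $(S_k)$ holds, where $m<k\le\ell$. Then there is $A_k\in GL(E^k)$ commuting with $L_k$ such that
\begin{equation}\label{formula}
\int_\gamma\omega_k=A_k\pi_k\big(h(y)-h(x)\big)\quad\text{for every $k$-path $\gamma$ from $x$ to $y$.}
\end{equation}
Moreover, $(S_{k+1})$ holds.
\end{proposition}

Thus $(S_k)$ and \eqref{formula} hold for all $k>m$. We use them to compute the partial derivatives of $g$.

Let $p\in\R^d$ and $e\in E^k$. By Peano's theorem there is a $C^1$ curve $\gamma:\R\to\R^d$ with
$$\gamma(0)=g(p),\qquad \gamma'=C(\gamma)^{-1}A_ke .$$
Fix $t$ and put $v=h(\gamma(t))-p$. Then $v\in V^k$ by $(S_k)$, and $\pi_kv=te$ by \eqref{formula}. Since $C(\gamma)\gamma'\in E^k$, the image under $f^n$ of the arc from $\gamma(0)$ to $\gamma(t)$ has length $O(n^d\rho_k^n)$. So \eqref{coarse} gives
$$|L^nv|=|h(f^n\gamma(t))-h(f^n\gamma(0))|=O(n^d\rho_k^n),$$
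and $v$ has no component in $V^{k+1}$. Hence $v=te$, that is, $\gamma(t)=g(p+te)$. We conclude that
$$\partial_eg(p)=C(g(p))^{-1}A_ke\qquad\text{for all } e\in E^k .$$
The same argument for $f^{-1}$ and $L^{-1}$ gives such a formula for each $k\le m$. So $g$ has continuous partial derivatives along a basis of $\R^d$. It is therefore $C^1$, with invertible derivative $(C\circ g)^{-1}A$, where $A=\oplus A_k$. Hence $Dh=A^{-1}C$, and $h$ is a $C^{1+\beta}$ diffeomorphism.

\subsection{Proof of Proposition \ref{step}}
The key step is the next lemma. It is the only place in this section where irreducibility is used.

\begin{lemma}\label{const}
Let $k>m$, and let $\Phi:\T^d\times V^k\to E^k$ satisfy
\begin{itemize}
\item[(a)] $\Phi(p,v+w)=\Phi(p,v)+\Phi(p+v,w)$;
\item[(b)] $\Phi(Lp,Lv)=L_k\Phi(p,v)$;
\item[(c)] the functions $\Phi(\cdot,v)$ with $|v|\le1$ are bounded in $C^\alpha(\T^d)$ for some $\alpha>0$.
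\end{itemize}
Then $\Phi(p,v)$ is independent of $p$ and linear in $v$.
\end{lemma}

\begin{proof}
By (a) and (c), each $\Phi(\cdot,v)$ is continuous. Let $0\ne v\in E^k$, and cut $L^nv$ into $N=\lceil|L^nv|\rceil$ equal pieces $u=L^nv/N$. By (a) and (b),
$$\Phi(p,v)=L_k^{-n}\sum_{j=0}^{N-1}\Phi(L^np+ju,\,u).$$
For $s\in E^s$, (c) and \eqref{poly} now give
$$|\Phi(p+s,v)-\Phi(p,v)|\le K\,\|L_k^{-n}\|\,N\,|L^ns|^\alpha=O\big(n^{2d}|L^ns|^\alpha\big)\to0 .$$
Since $E^s$ is dense, $\Phi(\cdot,v)$ is constant for each $v\in E^k$.

Now let $w\in V^k$ be arbitrary. Expanding $\Phi(p,v+w)$ by (a) in both orders, we get
$$\Phi(p+v,w)-\Phi(p,w)=\Phi(p+w,v)-\Phi(p,v)=0\qquad\text{for all } v\in E^k .$$
Since $E^k$ is dense, $\Phi(\cdot,w)$ is constant too. Thus $\Phi$ is an additive function of its second argument. It is bounded on the unit ball, and hence linear.
\end{proof}

{\em The integral depends only on the endpoints.}
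Let $\gamma$ be a $k$-path from $x$ to $y$. Since $f^*\omega_k=L_k\omega_k$ and $\omega_k$ is $\beta$-H\"older,
\begin{equation}\label{approx}
\int_\gamma\omega_k=L_k^n\int_{f^{-n}\gamma}\omega_k
=L_k^n\,\omega_k(f^{-n}x)\big(f^{-n}y-f^{-n}x\big)+R_n ,
\end{equation}
where $|R_n|\le K\|L_k^n\|\,|f^{-n}\gamma|^{1+\beta}$. Fix $\tau\in(\rho_k^{-\beta},1)$. Then \eqref{poly} and \eqref{shrink} give $|R_n|\le K\tau^n|\gamma|^{1+\beta}$. Letting $n\to\infty$, we see that the integral is determined by $x$ and $y$. The sets $g(p+V^k)$ are connected, so by $(S_k)$ we can define
$$\Phi(p,v)=\int_{g(p)}^{g(p+v)}\omega_k,\qquad p\in\R^d,\quad v\in V^k,$$
using any $k$-path. This function is $\Z^d$-periodic in $p$ and satisfies (a) and (b).

\vskip.1cm
{\em Verification of {\rm (c)}.}
The submanifolds $g(p+V^k)$ are closed and tangent to a uniformly continuous distribution. So around each of its points, each of them contains a graph of slope at most $1$ over a tangent disc of fixed radius. By uniform continuity of $g$, the curve $g(p+tv)$, $0\le t\le1$, stays in the graph at $g(p)$ whenever $|v|$ is less than a fixed constant. By subdividing, we can join $g(p)$ to $g(p+v)$ by a $k$-path of length at most $K$ whenever $|v|\le1$.

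For such $v$ it follows that $|\Phi|\le K$, and by \eqref{approx} that $|\Phi-\Phi_n|\le K\tau^n$, where
$$\Phi_n(p,v)=L_k^n\,\omega_k\big(g(L^{-n}p)\big)\big(g(L^{-n}p+L^{-n}v)-g(L^{-n}p)\big).$$
As $g$ and $C$ are H\"older, there are $a>0$ and $\Lambda>1$ such that $\Phi_n(\cdot,v)$ is $a$-H\"older with constant $K\Lambda^n$. Thus
$$|\Phi(p,v)-\Phi(q,v)|\le K\big(\tau^n+\Lambda^n|p-q|^a\big)\qquad\text{for all } n\ge1 .$$
Taking $n$ with $\Lambda^n$ comparable to $|p-q|^{-a/2}$ proves (c).

\vskip.1cm
{\em Conclusion.}
By Lemma \ref{const} and (b), $\Phi$ is a linear map $V^k\to E^k$ that commutes with $L$. It vanishes on $V^{k+1}$, since $L|V^{k+1}$ and $L_k$ have no common eigenvalue. So $\Phi=A_k\pi_k$, which is \eqref{formula}. For $e\in E^k$, take a $k$-path with initial velocity $C(x)^{-1}e$. The integral of $\omega_k$ up to time $t$ is $te+o(t)$ and lies in the image of $A_k$. Hence $A_k$ is onto, and so invertible.

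Now \eqref{formula} shows that the restriction of $\pi_kh$ to $g(p+V^k)$ is $C^1$, with differential $A_k^{-1}\omega_k$. This differential is onto and has kernel $C(x)^{-1}V^{k+1}$. The level sets of the restriction are the sets $g(q+V^{k+1})$ with $q\in p+V^k$. By the implicit function theorem they are $C^1$ submanifolds with the required tangent spaces. Finally, a $(k+1)$-path is a $k$-path on which $\omega_k$ vanishes, so it lies in a level set. This proves $(S_{k+1})$. \qed

\section{Proof of Theorem \ref{boot}}\label{Cinf}

By Proposition \ref{holder} with $C=Dh$, the derivative $Dh$ is $\beta$-H\"older. We consider the conjugated translations
$$T_v(x)=g(h(x)+v),\qquad v\in\R^d .$$
Their first derivatives are uniformly bounded, and $T_{Lv}=f\circ T_v\circ f^{-1}$. We will bound their higher derivatives along the unstable foliation $\w^u$.

\subsection{Norms along the unstable leaves}
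Let $\sigma_x$ parametrize $\w^u_{loc}(x)$ as a graph over a ball in $\E^u_x$, so that $\sigma_x(0)=x$ and $D\sigma_x(0)$ is the inclusion. For a vector-valued function $\varphi$ that is smooth on each leaf, put
$$[\varphi]_j=\sup_x\|D^j(\varphi\circ\sigma_x)(0)\|,\qquad
\|\varphi\|_r=\max_{0\le j\le r}[\varphi]_j,\qquad
|\varphi|_r=\max_{1\le j\le r}[\varphi]_j .$$
The transition maps $\sigma_y^{-1}\circ\sigma_x$ have uniformly bounded derivatives. So these quantities control the derivatives of $\varphi\circ\sigma_x$ on the whole ball, and the usual interpolation inequalities hold for $\delta>0$ and $1\le j\le r$:
\begin{equation}\label{interp}
\|\varphi\|_{r-1}\le\delta\|\varphi\|_r+K_\delta\|\varphi\|_0,\qquad
[\varphi]_j\le K\,[\varphi]_1^{\frac{r-j}{r-1}}\,|\varphi|_r^{\frac{j-1}{r-1}} .
\end{equation}
Take any $r\ge2$ with $\rho_\ell<\rho_{m+1}^{\,r}$. By \eqref{C} and \eqref{poly} we can fix $n$ so that $F=f^n$ satisfies
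\begin{equation}\label{quarter}
\sup\|DF\|\cdot\sup\|DF^{-1}|\E^u\|^r\le\tfrac14,\qquad\text{and}\qquad\|L_\ell^{-n}\|\le1 .
\end{equation}
The constants below may depend on $r$ and $n$.

\subsection{The fastest direction}
Let $X(x)=Dh(x)^{-1}|E^\ell$. For $v\in E^\ell$, the vector field $Xv$ is tangent to $\w^u$ and generates the flow $T_{tv}$.

\begin{lemma}\label{X}
The map $X$ is $C^\infty$ on each unstable leaf, and $\|X\|_j<\infty$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{C}, $X$ is fixed by the linear operator
$$\G Y=\big(DF\cdot Y\cdot L_\ell^{-n}\big)\circ F^{-1}$$
on periodic maps $Y:\R^d\to\mathrm{Hom}(E^\ell,\R^d)$. Since $\rho_\ell$ is the largest modulus, the powers of $\G$ grow only polynomially in the uniform norm:
$$\|\G^iY\|_0\le Kj^{2d}\|Y\|_0\qquad\text{for } 0\le i\le j,\ \ j\ge 1.$$
The product and chain rules, \eqref{quarter}, and \eqref{interp} give, for smooth $Y$,
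\begin{equation}\label{LY}
\|\G Y\|_r\le\tfrac14[Y]_r+K\|Y\|_{r-1}\le\tfrac12\|Y\|_r+K\|Y\|_0 .
\end{equation}
Mollifying $X$ at scale $2^{-j/r}$ yields smooth maps $Y_j$ with $\|Y_j\|_r\le K2^j$ and $\|Y_j-X\|_0\le K2^{-j\beta/r}$. Hence
$$\max_{0\le i\le j}\|\G^iY_j-X\|_0\le Kj^{2d}\,2^{-j\beta/r}\to0\qquad\text{as } j\to\infty .$$
In particular the norms $\|\G^iY_j\|_0$, $i\le j$, are bounded. Iterating \eqref{LY}, we obtain
$$\|\G^jY_j\|_r\le2^{-j}\|Y_j\|_r+K,$$
which is bounded in $j$. By the Arzel\`a--Ascoli theorem, the uniform limit $X$ of $\G^jY_j$ is $C^{r-1}$ on the leaves, with $\|X\|_{r-1}<\infty$. Since $r$ can be arbitrarily large, the lemma follows.
\end{proof}

\subsection{An a priori bound}

\begin{lemma}\label{T}
The numbers $|T_v|_r$, $v\in E^\ell$, are bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{X} and smooth dependence of flows on initial conditions,
$$N=1+\sup\,\{\,|T_v|_r:\ v\in E^\ell,\ |v|\le R\,\}$$
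is finite for each $R$. We bound it independently of $R$. Let $v\in E^\ell$ with $|v|\le R$. Since $[T_v]_1\le K$, \eqref{interp} gives
\begin{equation}\label{low}
[T_v]_j\le KN^{\frac{j-1}{r-1}},\qquad 1\le j\le r .
\end{equation}
The vector $w=L^{-n}v$ also satisfies $|w|\le R$, so \eqref{low} applies to $T_w$. For $y=F^{-1}x$ we have
$$T_v\circ\sigma_x=F\circ(T_w\circ\sigma_y)\circ(\sigma_y^{-1}\circ F^{-1}\circ\sigma_x)$$
near $0$. Differentiate this $r$ times at $0$. The only term containing the $r$th derivative of $T_w\circ\sigma_y$ has norm at most $\frac14[T_w]_r$, by \eqref{quarter}. Each other term is bounded by
$$K[T_w]_{j_1}\cdots[T_w]_{j_q},\qquad\text{where } 1\le j_i<r\ \text{ and }\ j_1+\dots+j_q\le r .$$
These conditions imply $\sum(j_i-1)\le r-2$. Using \eqref{low} for these terms and for $[T_v]_j$ with $j<r$, we obtain
$$N\le\tfrac14N+KN^{\frac{r-2}{r-1}},$$
with $K$ independent of $R$. Hence $N\le(4K/3)^{r-1}$.
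\end{proof}

\subsection{Averaging}
Let $t\in\R^d$. Since $E^\ell$ is dense, there are $v_j\in E^\ell$ and $z_j\in\Z^d$ with $v_j-z_j\to t$. Then $T_{v_j}-Mz_j=T_{v_j-z_j}$ converges uniformly to $T_t$. Lemma \ref{T} holds for all large $r$. So $T_t$ is $C^\infty$ on the unstable leaves, and its derivatives of each positive order are bounded independently of $t$. As $g-M$ is periodic,
$$\int_{[0,1]^d}T_t(x)\,dt=\int_{[0,1]^d}g(h(x)+t)\,dt=Mh(x)+\text{const}.$$
Therefore $h$ has bounded derivatives of each positive order along $\w^u$. It maps the leaves diffeomorphically onto the cosets of $E^u$, and $Dg$ is bounded. By the inverse function theorem, $g$ has bounded derivatives of each positive order along $E^u$.

The same argument for $f^{-1}$, using density of $E^1$, gives this along $E^s$. Thus the Fourier coefficients $a_\xi$, $\xi\in\Z^d$, of $g-M$ satisfy $|\xi\cdot e|^r|a_\xi|\le K_r$ for every $r\ge1$ and every $e$ in a basis adapted to $E^s\oplus E^u$. So they decay faster than any power of $|\xi|$. Hence $g$ is $C^\infty$, and so is $h$. This proves Theorem \ref{boot} and completes the proof of Theorem \ref{main}. \qed

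\end{document}
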